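# A short proof that the Fin×Fin-generic ultrafilter is neither basically generated nor Tukey maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan proved that the ultrafilter added by $\mathcal P(\omega^2)/(\mathrm{Fin}\times\mathrm{Fin})$ is not basically generated, is not Tukey maximal, and has Baire class one Tukey reductions. We derive all of this, and Dobrinen's improvement that it is not Tukey above $[\omega_1]^{<\omega}$, from one observation: the sum of ultrafilters added by the countable power of $\mathcal P(\omega)/\mathrm{Fin}$ is itself this generic ultrafilter. The proof uses only textbook facts about forcing.

## 1. The theorem

The $n$-th *column* of $a\subseteq\omega^2$ is $a(n)=\{m:(n,m)\in a\}$. The ideal $\mathrm{Fin}\times\mathrm{Fin}$ consists of the sets with only finitely many infinite columns. A set is *standard* if it has infinitely many nonempty columns and all of them are infinite. The standard sets, ordered by inclusion, form a poset $\mathbb P$ that is forcing equivalent to $\mathcal P(\omega^2)/(\mathrm{Fin}\times\mathrm{Fin})$. A generic filter on $\mathbb P$ generates an ultrafilter on $\omega^2$, which we call *$\mathbb P$-generic*.

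A *base* of a filter $\mathcal F$ is a family $\mathcal C\subseteq\mathcal F$ such that every member of $\mathcal F$ contains a member of $\mathcal C$. An ultrafilter $\mathcal U$ is *basically generated* if it has a base $\mathcal C$ such that every sequence in $\mathcal C$ converging to a member of $\mathcal C$, in the Cantor topology, has a subsequence whose intersection is in $\mathcal U$. We do not require $\mathcal C$ to be closed under intersections, so (A) below has its stronger meaning.

For directed sets, $D\le_T E$ means that some map $g:D\to E$ sends unbounded sets to unbounded sets. Filters are ordered by $\supseteq$. For filters, $\mathcal F\le_T\mathcal G$ holds exactly when there is a map $\varphi:\mathcal G\to\mathcal F$ that is *monotone* (it preserves $\subseteq$) and *cofinal* (its range is a base). Indeed, given $g$, put $\varphi(a)=\bigcap\{w\in\mathcal F:a\subseteq g(w)\}$. Given $\varphi$, choose $g(w)$ with $\varphi(g(w))\subseteq w$. As usual, $\mathcal F\le_{RK}\mathcal G$ means that $\mathcal F=\{w:f^{-1}[w]\in\mathcal G\}$ for some function $f$.

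For $P\subseteq[\omega^2]^{<\omega}$, write $P_a=\{s\in P:s\subseteq a\}$. Let $\mathcal U(P)$ be the filter on $P$ generated by the sets $P_a$ with $a\in\mathcal U$.

**Theorem.** *Let $\mathcal U$ be $\mathbb P$-generic over a model $V$ of ZFC. The following hold in $V[\mathcal U]$.*

**(A)** *$\mathcal U$ is not basically generated.*

**(B)** *$[\omega_1]^{<\omega}\not\le_T\mathcal U$. In particular, $[\mathfrak c]^{<\omega}\not\le_T\mathcal U$.*

**(C)** *Every monotone $\varphi:\mathcal U\to\mathcal P(\omega)$ agrees, on a base of $\mathcal U$, with a Baire class one map of the form*
$$\Phi(a)=\bigcup\{\psi(s):s\in[a]^{<\omega}\}\qquad(a\subseteq\omega^2),$$
*where $\psi:[\omega^2]^{<\omega}\to\mathcal P(\omega)$ is monotone. Hence, for ultrafilters $\mathcal W$ on $\omega$, every reduction $\mathcal W\le_T\mathcal U$ is witnessed by a monotone cofinal map of Baire class one.*

**(D)** *If $\varphi:\mathcal U\to\mathcal P(\omega)\setminus\{\emptyset\}$ is monotone, there are a $\subseteq$-antichain $P$ of nonempty finite subsets of $\omega^2$ and a map $f:P\to\omega$ such that $\mathcal U(P)\equiv_T\mathcal U$ and*
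$$\emptyset\ne f[P_b]\subseteq\varphi(b)\quad\text{for all $b$ in a base of }\mathcal U.$$
*If $\varphi$ is a cofinal map into an ultrafilter $\mathcal W$, then $f$ witnesses $\mathcal W\le_{RK}\mathcal U(P)$. Exactly $\mathfrak c$ ultrafilters on $\omega$ are Tukey below $\mathcal U$.*

## 2. Previous work and what is new

Raghavan [4, Theorems 3, 7, 9, 10] proved (A), (D), the existence of Baire class one reductions, and $[\mathfrak c]^{<\omega}\not\le_T\mathcal U$. Dobrinen proved the last of these independently. The results were published by Blass, Dobrinen and Raghavan [1]. That paper also contains Dobrinen's proof of (B), which [4] left open, and a representation of monotone maps by finitary maps.

Dobrinen [2] later found a topological Ramsey space dense in the forcing, refined the finitary representation, and classified the Tukey types below $\mathcal U$. We do not reprove these finer results.

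The contribution here is the proof. Raghavan already uses the auxiliary forcing $\mathbb Q$ defined below, which adds a sum of selective ultrafilters. He treats this sum as a second ultrafilter. He applies results of [3] and [5] to it, and transfers the conclusions to $\mathcal U$ by enumerating $\mathfrak c$ conditions and running nested density arguments, once for each theorem. His proof of (A) is separate: a recursion of length $\omega_1$ that maintains four conditions, including the properness of a family of ideals.

Our observation, Lemma 1, is that the auxiliary sum is itself $\mathbb P$-generic. I have not seen this stated elsewhere. In $V[\mathcal U]$ the ultrafilter is a weak P-point [1, Theorem 36], so it is not a sum there; the summands appear only in the larger model. The observation simplifies the proof in three ways.

- No transfer argument is needed, since there is only one ultrafilter and all witnesses are reals.
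- A sum does not depend on its first $k$ summands, so these are generic over $V[\mathcal U]$. This replaces the transfinite recursion for (A) by splitting a set in two.
- One short diagonalization, Lemma 2, gives both (B) and (C). It needs no results on P-points, basically generated ultrafilters or Ramsey spaces.

Several ideas are borrowed. The kind of convergent sequence sought in (A) is Raghavan's. The counting step in (B) and the choice of witnesses in (C) follow arguments of Dobrinen and Todorcevic [3]. The formula for $\psi$ and the passage to $\mathcal U(P)$ come from Raghavan and Todorcevic [5].

## 3. A generic base

Let $\mathbb Q$ consist of the pairs $(e,x)$ such that $e\subseteq\omega$ is infinite and every column of $x\subseteq\omega^2$ is infinite. Writing $\subseteq^*$ for inclusion modulo a finite set, put
$$(e',x')\le(e,x)\iff e'\subseteq^*e\ \text{ and }\ x'(n)\subseteq^*x(n)\text{ for all }n.$$
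Thus $\mathbb Q$ is the full product of countably many copies of $([\omega]^\omega,\subseteq^*)$, and it is countably closed.

Let $H$ be $\mathbb Q$-generic over $V$. We use two standard consequences of countable closure.

- Every $\omega$-sequence in $V[H]$ of elements of $V$ lies in $V$. In particular, all models between $V$ and $V[H]$ have the same reals and the same $\omega_1$.
- Any countably many members of $H$ have a common extension in $H$.

Define
$$\pi(e,x)=x\cap(e\times\omega),\qquad \mathcal B=\pi[H]\subseteq\mathbb P,$$
and let $\mathcal U$ be the family of subsets of $\omega^2$ that contain a member of $\mathcal B$. Note that $\omega^2\in\mathcal B$.

For $k\ge1$ and $a\subseteq\omega^2$, write $a|k=a\cap(k\times\omega)$. Let $\mathbb Q_k$ consist of the subsets of $k\times\omega$ with all $k$ columns infinite, ordered by $\subseteq^*$. Put $H_k=\{x|k:(e,x)\in H\}$.

**Lemma 1.**

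1. *$\mathcal B$ is closed under finite intersections and meets every dense subset of $\mathbb P$ that lies in $V$. Hence $\mathcal U$ is $\mathbb P$-generic over $V$.*
2. *Each $H_k$ is $\mathbb Q_k$-generic over $V[\mathcal U]$.*

*Proof.* (1) Two members $(e,x),(e',x')$ of $H$ have a common extension in $H$. So $(e\cap e',x\cap x')$ is a condition and belongs to $H$. Its image under $\pi$ is $\pi(e,x)\cap\pi(e',x')$.

Let $D\in V$ be dense in $\mathbb P$, and let $(e,x)\in\mathbb Q$. Choose $p\in D$ with $p\subseteq\pi(e,x)$. Put $e'=\{n:p(n)\neq\emptyset\}$. Let $x'(n)=p(n)$ for $n\in e'$, and $x'(n)=x(n)$ otherwise. Then $(e',x')\le(e,x)$ and $\pi(e',x')=p$. Thus $\pi^{-1}[D]$ is dense, and $H$ meets it.

(2) The map $(e,x)\mapsto\big(x|k,\ (e,x\setminus(x|k))\big)$ factors $\mathbb Q$ as a product with first factor $\mathbb Q_k$. Write $H=H_k\times H^k$ accordingly. By the product lemma, $H_k$ is generic over $V[H^k]$.

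If $(e,x)\in H$, then $(e\setminus k,x)\in H$. So the sets $\pi(e\setminus k,x)$ with $(e,x)\in H$ form a base of $\mathcal U$. This base is computed from $H^k$ alone, and therefore $V[\mathcal U]\subseteq V[H^k]$. ∎

**It suffices to prove the Theorem for this $\mathcal U$.** If the Theorem failed, some $p\in\mathbb P$ would force its failure. Since $\pi$ maps $\mathbb Q$ onto $\mathbb P$, we could take $H$ with $p\in\mathcal B$. By Lemma 1, the Theorem would then fail for the resulting $\mathcal U$.

From now on we work in $V[H]$ unless stated otherwise.

**Lemma 2.** *Let $a\in\mathcal B$. For each $k<\omega$ and each finite $s\subseteq a$, let $b_{k,s}\in\mathcal B$ contain $s$. Then there is $b\in\mathcal B$ such that*
$$b\subseteq a,\quad\text{and for every $k$ there is a finite $s$ with } s\subseteq b\subseteq b_{k,s}.\tag{$*$}$$

*Proof.* Let $D$ be the set of all $b\in\mathbb P$ satisfying $(*)$. The countable family $(b_{k,s})$ lies in $V$, so $D\in V$. By Lemma 1, $\mathcal B$ meets the dense set
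$$D\cup\{p\in\mathbb P: p\text{ has no subset in }D\}.$$
It therefore suffices to show that every $c\in\mathcal B$ has a subset in $D$.

Start with $a_0=a\cap c$ and $s_0=\emptyset$. Given $a_k\in\mathcal B$ and a finite $s_k\subseteq a_k$, put
$$a_{k+1}=a_k\cap b_{k,s_k}.$$
This set contains $s_k$, and it is standard because it belongs to $\mathcal B$. So we can enlarge $s_k$ to a finite $s_{k+1}\subseteq a_{k+1}$ by adding a new point to each nonempty column of $s_k$, and one point in a new column.

The set $b=\bigcup_k s_k$ is standard and is contained in every $a_k$. Hence $b\subseteq a\cap c$, and $s_k\subseteq b\subseteq b_{k,s_k}$ for all $k$. ∎

## 4. Proof of the Theorem

### Proof of (A)

Let $\mathcal C\in V[\mathcal U]$ be any base of $\mathcal U$. For $k\ge1$ and $s\subseteq k\times k$, put
$$\mathcal C_{k,s}=\{c\in\mathcal C:c\cap(k\times k)=s\}.$$
Let $D_{k,s}\in V[\mathcal U]$ be the set of $y\in\mathbb Q_k$ satisfying at least one of the following:

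- (i) no $c\in\mathcal C_{k,s}$ has $c|k\subseteq^*y$;
- (ii) some $c\in\mathcal C_{k,s}$ has $c\cap y$ finite.

This set is clearly open. To see that it is dense, split any $y\in\mathbb Q_k$ into disjoint $y_0,y_1\in\mathbb Q_k$. If $y_0$ fails (i), then $y_1$ satisfies (ii).

By Lemma 1(2), $H_k$ meets $D_{k,s}$. There are only countably many pairs $(k,s)$, so a single $(e,x)\in H$ has $x|k\in D_{k,s}$ for all of them. Since $x\in\mathcal U$, we can choose $c\in\mathcal C$ with $c\subseteq x$.

For each $k\geq 1$, take $s=c\cap(k\times k)$. Then $c$ itself shows that $x|k$ fails (i). So (ii) gives $c_k\in\mathcal C$ such that
$$c_k\cap(k\times k)=c\cap(k\times k)\qquad\text{and}\qquad c_k\cap (x|k)\text{ is finite}.$$
The sequence $(c_k)$ lies in $V$ and converges to $c$. For every infinite set $X$ of indices, all columns of $x\cap\bigcap_{k\in X}c_k$ are finite, so $\bigcap_{k\in X}c_k\notin\mathcal U$. Thus $\mathcal C$ does not witness that $\mathcal U$ is basically generated. ∎

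### Proof of (B)

Let $g:[\omega_1]^{<\omega}\to\mathcal U$ belong to $V[\mathcal U]$. For each $\alpha<\omega_1$, choose $a_\alpha\in\mathcal B$ with $a_\alpha\subseteq g(\{\alpha\})$.

For finite $s\subseteq\omega^2$, let $I_s=\{\alpha:s\subseteq a_\alpha\}$. The union of those $I_s$ that are finite is countable, so pick $\delta<\omega_1$ outside it. Then $I_s$ is infinite for every finite $s\subseteq a_\delta$. We can therefore choose pairwise distinct ordinals $\alpha(k,s)\in I_s$, for $k<\omega$ and finite $s\subseteq a_\delta$.

Apply Lemma 2 with $a=a_\delta$ and $b_{k,s}=a_{\alpha(k,s)}$. It gives $b\in\mathcal U$ that is contained in $a_\alpha$ for infinitely many $\alpha$. The set $\{\{\alpha\}:b\subseteq g(\{\alpha\})\}$ belongs to $V[\mathcal U]$ and is infinite, hence unbounded. Its image under $g$ is bounded by $b$. So $g$ does not witness $[\omega_1]^{<\omega}\le_T\mathcal U$. ∎

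### Proof of (C)

Let $\varphi\in V[\mathcal U]$ be monotone. For finite $s\subseteq\omega^2$, put
$$\psi(s)=\bigcap\{\varphi(b):s\subseteq b\in\mathcal B\}.$$
The map $\psi$ is monotone. It is coded by a real, so it lies in $V$. The associated map $\Phi$ is of Baire class one, being the pointwise limit of the continuous maps $a\mapsto\Phi(a\cap(k\times k))$. By definition, $\Phi(b)\subseteq\varphi(b)$ for all $b\in\mathcal B$.

If $k\notin\psi(s)$, choose $b_{k,s}\in\mathcal B$ containing $s$ with $k\notin\varphi(b_{k,s})$. Otherwise put $b_{k,s}=\omega^2$. Given $a\in\mathcal B$, take $b\in\mathcal B$ as in Lemma 2.

Suppose $k\in\varphi(b)$, and take a finite $s$ with $s\subseteq b\subseteq b_{k,s}$. By monotonicity $k\in\varphi(b_{k,s})$, so $k\in\psi(s)\subseteq\Phi(b)$. Hence $\varphi(b)=\Phi(b)$.

Thus $\{b\in\mathcal U:\varphi(b)=\Phi(b)\}$, which belongs to $V[\mathcal U]$, is a base of $\mathcal U$. If $\varphi$ is a cofinal map into $\mathcal W$, then so is $\Phi\restriction\mathcal U$, since both maps are monotone and they agree on a base. ∎

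### Proof of (D)

This is a formal consequence of (C), and we work in $V[\mathcal U]$. Take $\psi$ as in (C), and a base $\mathcal C$ on which $\varphi=\Phi$. Let $P$ consist of the $\subseteq$-minimal members of
$$\{s\in[\omega^2]^{<\omega}:s\ne\emptyset\text{ and }\psi(s)\neq\emptyset\},$$
and put $f(s)=\min\psi(s)$. For $b\in\mathcal C$ we have $\Phi(b)=\varphi(b)\neq\emptyset$. As $\psi$ is monotone, $b$ contains a member of $P$. So $\emptyset\ne f[P_b]\subseteq\varphi(b)$.

The map $a\mapsto P_a$ is monotone and cofinal from $\mathcal U$ to $\mathcal U(P)$. For $a,a'\in\mathcal U$, the set $a\cap a'$ contains a member of $P$, so $\bigcup P_a$ meets $a'$. Since $\mathcal U$ is an ultrafilter, $\bigcup P_a\in\mathcal U$. Also $\bigcup P_a\subseteq a$. So $A\mapsto\bigcup A$ is monotone and cofinal from $\mathcal U(P)$ to $\mathcal U$, and $\mathcal U(P)\equiv_T\mathcal U$.

Now suppose $\varphi$ is a cofinal map into an ultrafilter $\mathcal W$. Given $a\in\mathcal U$ and $w\in\mathcal W$, choose $b\in\mathcal C$ with $b\subseteq a$ and $\varphi(b)\subseteq w$. Then
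$$\emptyset\neq f[P_b]\subseteq f[P_a]\cap w.$$
So the sets $f[P_a]$ with $a\in\mathcal U$ belong to $\mathcal W$ and form a base of it. Equivalently, $\mathcal W=\{w:f^{-1}[w]\in\mathcal U(P)\}$.

Every ultrafilter $\mathcal W\le_T\mathcal U$ on $\omega$ is therefore determined by a pair $(P,f)$, so there are at most $\mathfrak c$ of them. Placing an isomorphic copy of $\mathcal U$ on each member of an almost disjoint family of size $\mathfrak c$ shows that there are at least $\mathfrak c$. ∎

**Remark.** In $V[H]$, the ultrafilter $\mathcal U$ is the sum of the ultrafilters $\{x(n):(e,x)\in H\}$, $n<\omega$, along $\{e:(e,x)\in H\}$, because that sum contains $\mathcal B$. It is also basically generated there, by $\mathcal B$: if $a_i\to a$ in $\mathcal B$, apply Lemma 2 with $b_{k,s}=a_i$ for some $i\ge k$ such that $s\subseteq a_i$. Together with (A), this shows that being basically generated is not absolute between models with the same reals.
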